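\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{introthm}[intro]{Theorem}
\newtheorem{introcor}[intro]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathscr D}
\newcommand{\bR}{\mathbf R}
\newcommand{\bx}{\mathbf x}
\newcommand{\fm}{\mathfrak m}
\newcommand{\DB}{\underline{\Omega}}
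\newcommand{\uK}{\underline{K}}
\newcommand{\uN}{\underline{\mathcal N}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tX}{\widetilde X}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The range of vanishing for Du Bois complexes]{Depth and the exact range of vanishing for Du Bois complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every singular complex variety we determine the first total degree in which the Du Bois complexes differ from the K\"ahler differentials. It is one less than the minimum of $\depth\Omega^p+p$ along the singular locus. We also show that if the two agree for $p\le k$, then these sheaves have depth at least $k+1$ at all points of codimension at least $2k+1$. No complete intersection hypothesis is made. Applications include a connectivity theorem for links, and a form of Vorst's conjecture in which the dimension is lowered by the local cohomological defect.
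\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced complex variety of pure dimension $n$. Each Du Bois complex $\DB^p_X$ receives a canonical morphism from the sheaf $\Omega^p_X$ of K\"ahler differentials, and we denote its cone by $C^p_X$:
\[\Omega_X^p\longrightarrow \DB_X^p\longrightarrow C^p_X\xrightarrow{+1}.\]
Thus $\cH^{-1}C^p_X$ is the torsion of $\Omega^p_X$, the sheaf $\cH^0C^p_X$ is the cokernel of $\Omega_X^p\to\cH^0\DB^p_X$, and $\cH^qC^p_X=\cH^q\DB^p_X$ for $q>0$. A basic problem in the theory of higher singularities is to decide which of these sheaves vanish.

For a local complete intersection with singular locus of dimension $s$, Musta\c t\u a and Popa \cite{MP} proved that $\cH^q\DB_X^p=0$ for $0<q<n-s-p-1$. Popa, Shen and Vo \cite{PSV} showed that this fails for other varieties, even after a correction by the local cohomological defect $\lcdef(X)$. They obtained instead vanishing in a range governed by $\depth\cH^0\DB^p_X$, using an injectivity theorem for isolated singularities. Their conjecture that injectivity holds in general has since been proved by Kov\'acs \cite{Kov} and by Chen, Dirks and Olano \cite{CDO}.

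These results lead from depth to vanishing. This paper goes in the opposite direction.

\subsection*{The range of vanishing}
The higher cohomologies alone do not control depth. For the cone over a polarized abelian variety they all vanish, while $\cO_X$ has depth $2$. Once the degrees $q=-1$ and $q=0$ are included, however, there is an equivalence.

\begin{introthm}\label{thm:A}
Let $X$ be a singular variety and let $t\ge 0$. The following are equivalent:
\begin{enumerate}
\item $\cH^qC^p_X=0$ whenever $p+q<t$.
\item $\depth_y\Omega^p_X\ge t+1-p$ for all $p\ge0$ and all points $y\in X_\sing$, closed or not.
\end{enumerate}
If they hold, then $\lcdef(X)\le n-t-1$, and the link $L$ of every closed point satisfies $\widetilde H^i(L,\QQ)=0$ for $i<t$.
\end{introthm}

In other words, if we set
\[\kappa(X)=\min\{p+q\mid \cH^qC_X^p\ne0\},\qquad
\delta(X)=\min_{p\ge0,\ y\in X_\sing}\{\depth_y\Omega^p_X+p\},\]
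then every singular variety satisfies
\[\kappa(X)+1=\delta(X)\le n-\lcdef(X).\]

For local complete intersections, the standard depth estimates \cite{Gre} give $\delta(X)=n-s$. We thus recover the vanishing in \cite{MP}, and see that the next total degree always contains a nonzero $\cH^qC^p_X$. The assertion about links extends the rational form of Hamm's connectivity theorem \cite{Ham}, and is sharp for an odd-dimensional ordinary double point.

The implication (2)$\Rightarrow$(1) is close to \cite[Proposition F]{PSV}. The main content of the theorem is that condition (1) bounds the topology of $X$, and with it the depth.

\subsection*{Depth for higher Du Bois singularities}
One says that $X$ is \emph{strictly $k$-Du Bois} if $C^p_X=0$ for all $p\le k$ \cite{SVV}. For local complete intersections this is the usual $k$-Du Bois condition. Other examples exist: generic determinantal varieties are strictly $1$-Du Bois \cite{KPR}. For such $X$, Theorem \ref{thm:A} gives $\depth\Omega_X^p\ge k+1-p$ along $X_\sing$. Our second result removes the dependence on $p$.

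\begin{introthm}\label{thm:B}
Let $X$ be strictly $k$-Du Bois, and let $y\in X$ be a point of codimension at least $2k+1$. Then
\[\depth_y\Omega^p_X\ge k+1\quad\text{for all }p\le k.\]
\end{introthm}

The singular locus has codimension at least $2k+1$ for $k$-Du Bois local complete intersections \cite{MP}, and this condition is part of the general definition of $k$-Du Bois singularities in \cite{SVV}. When it holds, the theorem says that $\cO_X,\Omega_X^1,\dots,\Omega_X^k$ all satisfy Serre's condition $S_{k+1}$. The bound is attained for every $k$, by $\Omega^k_X$ at an ordinary double point of dimension $2k+1$.

\subsection*{Links and higher rational singularities}
For local complete intersections, $k$-Du Bois implies $(k-1)$-rational \cite{CDM}. At an isolated singularity this amounts to the vanishing of certain Hodge numbers of the link,
\[\ell^{p,q}=\dim\gr_F^pH^{p+q}(L,\CC).\]
The proof in \cite{CDM} uses the minimal exponent. The vanishing in the range $q<k$ turns out to hold for all isolated singularities.

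\begin{introcor}\label{cor:C}
Let $(X,x)$ be an isolated strictly $k$-Du Bois singularity, with $k\ge1$ and $n\ge2k+1$. Then
\[\ell^{p,q}=0\quad\text{for }p\le k,\ q\le k-1,\ (p,q)\neq(0,0).\]
If in addition $\ell^{p,q}=0$ whenever $q>p$, then $(X,x)$ is $(k-1)$-rational.
\end{introcor}

The additional hypothesis holds for every cone over a projective manifold whose cohomology is of type $(p,p)$. The range cannot include $(k,k)$, again because of the ordinary double point.

\subsection*{$K$-regularity}
A variety is \emph{$K_m$-regular} if $K_m(X)\simeq K_m(X\times\mathbb A^r)$ for all $r$. Vorst conjectured that a $K_{n+1}$-regular affine variety is smooth, and Corti\~nas, Haesemeyer and Weibel \cite{CHW} proved this in characteristic zero. Our results replace the dimension by topological invariants, which can stay bounded as $n$ grows.

\begin{introcor}\label{cor:D}
Let $X$ be affine.
\begin{enumerate}
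\item If $X$ is $K_m$-regular for some $m>n-\lcdef(X)$, then it is smooth.
\item If $X$ has an isolated singular point with $\ell^{p,p}\ne0$, where $p\ge1$ and $n\ge2p+3$, then $X$ is not $K_{p+2}$-regular.
\end{enumerate}
\end{introcor}

\subsection*{The method}
Both theorems come from Theorem \ref{thm:key}, which assumes no Du Bois condition. It says that certain Koszul classes of K\"ahler forms die in the Du Bois complexes. A K\"ahler $j$-form vanishes to logarithmic order $j$ on the blow-up of a point, and the hard Lefschetz theorem for an exterior algebra lets us gain one more order. Strictness of the Hodge filtration then moves the class into a Koszul complex that is exact on the blow-up.

This use of the blow-up is modeled on proofs of the Brian\c con--Skoda theorem \cite{LT}, \cite{MMRS}. We also use the Bloom--Herrera splitting \cite{BH}, whose relevance to Du Bois complexes is shown in \cite{Bha} and \cite{CDO}.

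\subsection*{Open problems}
For affine local complete intersections \cite{Sh} and affine toric varieties \cite{HHW}, $K_2$-regularity already implies smoothness; see also \cite{HW} and \cite{SS}. We do not settle whether this holds for all affine varieties. Nor do we know whether the bound in Theorem \ref{thm:B} can be raised to $2k+1-p$, as it can for local complete intersections.

\section{Preliminaries}

We write $D^{\ge t}$ for the complexes with no cohomology in degrees less than $t$, and put $\kappa(X)=\infty$ when $X$ is smooth.

\subsection{Du Bois complexes and depth}
If $\epsilon\colon X_\bullet\to X$ is a hyperresolution, then $\DB_X^p\simeq\bR\epsilon_*\Omega^p_{X_\bullet}$; see \cite{DB}, \cite{GNPP}. This complex vanishes for $p>n$, and $\cH^0\DB_X^p$ is torsion-free \cite{HJ}.

For $N\in D^b_{\rm coh}(X)$ and $y\in X$, let $\depth_yN$ be the least $i$ with $H^i_y(N_y)\ne0$, or $\infty$ if $N_y=0$. It can also be computed by Koszul cohomology \cite{FY}. By \cite[Corollary 12.6]{MP} and \cite{RSW},
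\begin{equation}\label{eq:lcdef}
n-\lcdef(X)=\min\{i\mid\pH^i\QQ_X\ne0\}=\min_{p,x}\{\depth_x\DB^p_X+p\},
\end{equation}
where $\pH^i$ is perverse cohomology and $x$ runs over the closed points. A direct proof of the second equality is given in \cite{Bur}.

\subsection{Filtered $\sD$-modules}\label{scn:D}
Let $X$ be closed in a smooth variety $Y$. The de Rham complex of $X$ induces a complex of filtered right $\sD_Y$-modules
\[\cN=\Omega_X^\bullet\otimes_{\cO_Y}\sD_Y,\qquad F_{-p}\cN^j=\Omega^j_X\otimes F_{j-p}\sD_Y.\]
Its graded pieces are the complexes
\[K_p=\gr^F_{-p}\cN=\big[\Omega_X^p\to\Omega_X^{p+1}\otimes T_Y\to\Omega_X^{p+2}\otimes\Sym^2T_Y\to\cdots\big],\]
with $\Omega^j_X$ placed in degree $j$. In coordinates, the differential is multiplication by $\sum dx_i\otimes\partial_{x_i}$. We denote by $K_p^{\le\ell}$ the quotient by the terms of degree greater than $\ell$.

Performing these constructions on $X_\bullet$ and applying $\bR\epsilon_*$ gives complexes $\uN$, $\uK_p$ and $\uK_p^{\le\ell}$, together with a filtered morphism $\varphi\colon\cN\to\uN$. We use two forms of Saito's comparison theorem \cite[Theorem 4.2]{Sa2}, along with the strictness of complexes of mixed Hodge modules \cite{Sa1}.

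First, $(\uN,F)$ underlies $\QQ^H_X$. It is therefore strict, and
\begin{equation}\label{eq:strict}
\cH^i\uK_p\simeq\gr^F_{-p}\cH^i\QQ_X^H.
\end{equation}

For the second form, let $G$ be a divisor in a smooth variety $\tY$, let $U$ be closed in $\tY\smallsetminus G$, and let $j\colon U\to\tY$ be the inclusion. Let $g\colon Z_\bullet\to\tY$ be proper, with $Z_\bullet$ smooth. Assume that $E_\bullet=g^{-1}(G)_{\rm red}$ is a simple normal crossings divisor whose complement is a hyperresolution of $U$. Then $\bR g_*(\Omega^\bullet_{Z_\bullet}(\log E_\bullet)\otimes g^*\sD_{\tY})$, filtered as above, underlies $j_*\QQ^H_U$. Since $j$ is affine and quasi-finite, $\bR j_*$ is perverse $t$-exact. Strictness then gives
\begin{equation}\label{eq:logstrict}
\pH^i\QQ_U=0\text{ for }i<\ell\ \Longrightarrow\
\bR g_*\big(\Omega^\bullet_{Z_\bullet}(\log E_\bullet)\otimes g^*\Sym T_{\tY}\big)\in D^{\ge\ell}.
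\end{equation}
The differential in the last complex is multiplication by $dg$.

The next lemma is the $\sD$-module form of the Bloom--Herrera splitting.

\begin{lemma}\label{lem:split}
Forgetting filtrations, $\varphi$ has a right inverse in $D^b_{\rm coh}(\sD_Y)$.
\end{lemma}

\begin{proof}
Put $\cN_Y=\Omega_Y^\bullet\otimes\sD_Y$, and let $r\colon\cN_Y\to\cN$ be restriction of forms. Under the Riemann--Hilbert correspondence, $\varphi r$ is the restriction $\CC_Y\to\CC_X$. Its $\sD$-module dual $\DD(\varphi r)$ is therefore the canonical map $\bR\Gamma_X(\DD\cN_Y)\to\DD\cN_Y$. Every morphism to $\DD\cN_Y$ from a complex supported on $X$ factors uniquely through this map.

Hence $\DD r=\DD(\varphi r)\circ\psi$ for some $\psi\colon\DD\cN\to\DD\uN$. Uniqueness gives $\psi\circ\DD\varphi={\rm id}$, so $\DD\psi$ is a right inverse of $\varphi$.
\end{proof}

\subsection{General hyperplane sections}

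\begin{lemma}\label{lem:bertini}
Let $X$ be quasi-projective, and let $H$ be a general hyperplane section.
\begin{enumerate}
\item We have $\kappa(H)\ge\kappa(X)$. If $X$ is strictly $k$-Du Bois, so is $H$.
\item Fix a non-closed point $y\in X$, and let $y'$ be a generic point of $H\cap\overline{\{y\}}$. Then
\[\depth_y\DB_X^p\ge\min\{\depth_{y'}\DB_H^{p-1},\ \depth_{y'}\DB_H^p\}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Restricting a hyperresolution to $H$ gives exact triangles
\[\DB_H^{p-1}(-H)\to\DB_X^p\otimes^{\mathbf L}\cO_H\to\DB_H^p\xrightarrow{+1};\]
see \cite{SVV}. They are compatible with the corresponding right exact sequences of K\"ahler differentials. Such a sequence is also left exact if $\Omega_H^{p-1}$ is torsion-free, and in that case we obtain a triangle
\[C_H^{p-1}(-H)\to C_X^p\otimes^{\mathbf L}\cO_H\to C_H^p\xrightarrow{+1}.\]
As $H$ is general, the middle term has cohomologies $(\cH^qC_X^p)|_H$.

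Both assertions in (1) now follow by induction on $p$. Only the values $p\le\kappa(X)$, respectively $p\le k$, are relevant, and for these the inductive hypothesis includes the torsion-freeness of $\Omega_H^{p-1}$.

For (2), note that $y'$ has codimension one in $\overline{\{y\}}$. Any $N\in D^b_{\rm coh}(X)$ therefore satisfies
\[\depth_yN\ge\depth_{y'}N-1=\depth_{y'}(N\otimes^{\mathbf L}\cO_H).\]
Apply this to $\DB^p_X$ and use the first triangle.
\end{proof}

In (2), the codimension of $y'$ in $H$ equals that of $y$ in $X$. Moreover, if $y\in X_\sing$ then $y'\in H_\sing$.

\section{Vanishing of Koszul classes}

\subsection{Statement}\label{scn:setup}
Fix a singular closed point $x\in X$, with ideal $\fm$ and embedding dimension $e>n$. After shrinking, $X$ is closed in a smooth affine variety $Y$ of dimension $e$, with coordinates $x_1,\dots,x_e$ that generate the ideal of $x$. Put $U=X\smallsetminus\{x\}$.

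Let $P=\bigoplus P_d=\CC[u_1,\dots,u_e]$, where $u_i$ is the symbol of $\partial_{x_i}$. Let $\Lambda=\bigoplus\Lambda^i$ be the exterior algebra on generators $\eta_1,\dots,\eta_e$. We work in the supercommutative algebra $\Omega_X^\bullet\otimes P\otimes\Lambda$, in which the $dx_i$ and $\eta_i$ are odd and the $u_i$ are even. It contains the odd elements
\[A=\sum x_i\eta_i\qquad\text{and}\qquad B=\sum u_i\,dx_i.\]
The terms of $K_p$ are $\Omega^j_X\otimes P_{j-p}$, and its differential is multiplication by $B$.

Multiplication by $A$ makes $\cO_X\otimes\Lambda$ the Koszul complex on $\bx=(x_1,\dots,x_e)$. For a complex $N$ we put
\[H^i(\bx;N)=\HH^i(X,N\otimes\Lambda).\]
The least $i$ for which this group is nonzero is $\depth_xN$. If $N\in D^{\ge t}$, then $H^t(\bx;N)$ is the submodule of $\cH^tN$ annihilated by $\fm$.

A cocycle of degree $t$ in $K_p^{\le\ell}\otimes\Lambda$ is a sum $\omega=\omega_p+\dots+\omega_\ell$ with
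\begin{equation}\label{eq:cocycle}
\omega_j\in\Omega^j_X\otimes P_{j-p}\otimes\Lambda^{t-j},\qquad A\omega_j+B\omega_{j-1}=0\quad(p\le j\le\ell),
\end{equation}
where $\omega_{p-1}=0$.

\begin{theorem}\label{thm:key}
Let $0\le p\le\ell\le t\le\ell+p$, and assume that $\pH^i\QQ_U=0$ for $i<\ell$. Let $\omega$ be a cocycle as in \eqref{eq:cocycle}. Suppose that either
\begin{enumerate}
\item[(a)] $t\le e-2$, or
\item[(b)] $\ell<e$ and $B\omega_\ell=0$.
\end{enumerate}
Then the image of $\omega$ in $H^t(\bx;\uK_p^{\le\ell})$ is zero.
\end{theorem}

The hypotheses of the theorem remain in force until the end of its proof.

\subsection{Raising the order of a cocycle}

\begin{lemma}\label{lem:order}
The cocycle $\omega$ is cohomologous to a cocycle in $\fm K_p^{\le\ell}\otimes\Lambda$.
\end{lemma}

\begin{proof}
Denote reduction modulo $\fm$ by a bar. Since the embedding is minimal at $x$, we have $\Omega^\bullet_X/\fm\Omega_X^\bullet=\bigwedge V$, where $V$ has basis $dx_1,\dots,dx_e$. By \eqref{eq:cocycle}, $B\bar\omega_j=0$ for $j<\ell$. We claim that $B\bar\omega_\ell=0$ as well. This is clear in case (b).

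In case (a), apply the de Rham differential, extended linearly over $P\otimes\Lambda$, to the equation $A\omega_\ell+B\omega_{\ell-1}=0$. With $\sigma=dA=\sum dx_i\,\eta_i$, this gives
\[\sigma\omega_\ell-A\,d\omega_\ell-B\,d\omega_{\ell-1}=0.\]
Reducing modulo $\fm$ and multiplying by $B$, we get $\sigma\cdot B\bar\omega_\ell=0$.

Now $\sigma$ is a symplectic form in the exterior algebra on the $2e$ generators $dx_i,\eta_i$. By hard Lefschetz for this algebra, multiplication by $\sigma$ is injective in degrees at most $e-1$. The element $B\bar\omega_\ell$ has exterior degree $t+1\le e-1$, so it vanishes. This proves the claim.

The Koszul complex $(\bigwedge V\otimes P,B)$ is exact in exterior degrees less than $e$, and $\ell<e$ in both cases. Hence $\bar\omega=B\bar\nu$ for some $\nu\in K_p^{\le\ell}\otimes\Lambda$ of degree $t-1$. The cocycle $\omega-(A+B)\nu$ vanishes modulo $\fm$.
\end{proof}

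\subsection{Acyclicity along the exceptional divisor}
Let $\tY\to Y$ be the blow-up of $x$, with exceptional divisor $G$. Choose the hyperresolution $X_\bullet\to X$ so that each component either maps to $x$, or has the property that $\fm$ generates the ideal of a divisor with simple normal crossings support. This is arranged by taking log resolutions at each step of the construction.

The components of the second kind form a subdiagram $Z_\bullet$, which maps to the blow-up by $g\colon Z_\bullet\to\tY$. Put $D=g^*G$ and $E=D_{\rm red}$, and abbreviate $\Omega^j_{Z_\bullet}(\log E)$ to $\Omega^j(\log E)$.

Let $\cS=\Sym T_{\tY}(-\log G)$, and consider the complex
\[M=\Omega^\bullet(\log E)\otimes g^*\cS,\]
whose differential is multiplication by $dg$. Give $\Omega^j(\log E)\otimes g^*\cS_d$ the weight $d-j$. The differential preserves weights, and we let $M_p$ be the part of weight $-p$.

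In the chart $x_1=z$, $x_i=zy_i$ we have
\[z\partial_z=z\Big(\partial_{x_1}+\sum_{i\ge2}y_i\partial_{x_i}\Big),\qquad \partial_{y_i}=z\partial_{x_i}.\]
Hence $T_{\tY}(-\log G)=\cO_{\tY}(-G)\otimes P_1$, and so
\begin{equation}\label{eq:Mp}
M_p^j=\Omega^j(\log E)\big(-(j-p)D\big)\otimes P_{j-p},
\end{equation}
with differential given by multiplication by $B$.

\begin{lemma}\label{lem:acyclic}
For every integer $m$ and every $i<\ell$,
\[\HH^i\big(Z_\bullet,\,M_p^{\le\ell}(-mD)\otimes\cO_D\big)=0.\]
\end{lemma}

\begin{proof}
The truncation does not affect hypercohomology in degrees less than $\ell$. By the projection formula, it is then enough to prove that $\bR g_*(M\otimes\cO_D)\in D^{\ge\ell}$. This is local on $\tY$, so we work in the chart above.

Let $\zeta,\xi_2,\dots,\xi_e$ be the symbols of $\partial_z,\partial_{y_2},\dots,\partial_{y_e}$, and let $s$ be the symbol of $z\partial_z$. Then
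\[\cS=\cO_{\tY}[s,\xi_2,\dots,\xi_e],\qquad \Sym T_{\tY}=\cS[\zeta]/(s-z\zeta).\]
We therefore have an exact sequence of complexes
\[0\to M[\zeta]\xrightarrow{\ s-z\zeta\ }M[\zeta]\to\Omega^\bullet(\log E)\otimes g^*\Sym T_{\tY}\to0.\]
Put $N^i=R^ig_*M$. By \eqref{eq:logstrict}, multiplication by $s-z\zeta$ on $N^i[\zeta]$ is surjective for $i<\ell$ and injective for $i=\ell$.

Giving $\zeta$ weight one, this map raises weights by one. The weights of $N^i$ are bounded below, so surjectivity forces $N^i=0$ for $i<\ell$. Injectivity shows that no nonzero section of $N^\ell$ is annihilated by both $s$ and $z$. It follows that $R^ig_*(M/zM)=0$ for $i<\ell-1$, and that $s$ acts injectively on
\[R^{\ell-1}g_*(M/zM)=\ker(z\colon N^\ell\to N^\ell).\]

To conclude, we show that $s$ also acts nilpotently on this sheaf. Near a point of $D$, write $z$ as a unit times $w_1^{a_1}\cdots w_r^{a_r}$, where the $w_h$ are part of a coordinate system and $a_h>0$. We have $dg=s\,dz/z+\sum\xi_i\,dy_i$. Contraction with $w_h\partial_{w_h}$ is thus a homotopy between zero and multiplication by
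\[\langle dg,w_h\partial_{w_h}\rangle=a_hs+w_h\lambda_h,\]
for some local section $\lambda_h$ of $g^*\cS_1$. On the cohomology sheaves of $M/zM$, therefore, $s$ acts as a multiple of each $w_h$. Then $s^{a_1+\dots+a_r}$ acts as a multiple of $z$, that is, as zero. The hypercohomology spectral sequence gives the nilpotence of $s$ on each $R^ig_*(M/zM)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Put $c=t-\ell$, so that $0\le c\le p$, and write $\overline M=M_p^{\le\ell}$. Consider the complex $T_0=\overline M(-D)\otimes\Lambda$, with differential $A+B$. Since the $x_i$ are sections of $\cO(-D)$, the following are subcomplexes of $T_0$:
\begin{align*}
T_1&=\bigoplus_{i\ge c}\overline M\big(-(c+1)D\big)\otimes\Lambda^i,\\
T_2&=\bigoplus_{i\ge0}\overline M\big(-(i+1)D\big)\otimes\Lambda^i,\\
T_3&=\bigoplus_{i\ge c}\overline M\big(-(i+1)D\big)\otimes\Lambda^i=T_1\cap T_2.
\end{align*}

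By Lemma \ref{lem:order} we may assume that $\omega$ has coefficients in $\fm$. Each $dx_i$ pulls back to a section of $\Omega^1(\log E)(-D)$, so $\fm\Omega_X^j$ maps to $\Omega^j(\log E)(-(j+1)D)$. By \eqref{eq:Mp}, pullback therefore sends $\fm K_p^{\le\ell}$ into $\overline M(-(p+1)D)$. As $c\le p$, and $\omega$ only involves $\Lambda^i$ with $i\ge c$, we obtain a class
\[[\omega]\in\HH^t(Z_\bullet,T_1).\]

The quotient $T_1/T_3$ is an iterated extension of complexes of the form
\[\big(\overline M(-mD)\otimes\cO_D\big)\otimes\Lambda^i[-i],\qquad i\ge c+1.\]
By Lemma \ref{lem:acyclic}, these have no hypercohomology in degrees less than $\ell+c+1=t+1$. Hence $[\omega]$ comes from $\HH^t(Z_\bullet,T_3)$.

The complex $T_2$ is acyclic. Indeed, locally some $x_h$ generates $\cO(-D)$, and then $x_h^{-1}\partial/\partial\eta_h$ is a contracting homotopy. Since $T_3\subset T_2\subset T_0$, the image of $[\omega]$ in $\HH^t(Z_\bullet,T_0)$ is zero.

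Finally, sections of $\Omega^j(\log E)(-D)$ are regular forms which restrict to zero on every component of $E$. They thus pull back to zero on the components of $X_\bullet$ lying over $x$. Extension by zero consequently defines a morphism
\[\HH^t(Z_\bullet,T_0)\to H^t(\bx;\uK_p^{\le\ell}).\]
It takes $[\omega]$ to the canonical image of $\omega$, because $\omega$ also pulls back to zero on those components. That image is therefore zero. \qed

\section{Applications}

\subsection{From vanishing to topology}
If $\kappa(X)\ge t$, it is formal that $K_p$ and $\uK_p$ have the same cohomology in degrees less than $t$. The splitting in Lemma \ref{lem:split} gives one more degree.

\begin{lemma}\label{lem:compare}
Let $X$ be closed in a smooth variety $Y$, and assume that $\kappa(X)\ge t$. Then $\cH^iK_p\to\cH^i\uK_p$ is an isomorphism for all $p$ and all $i\le t$.
\end{lemma}

\begin{proof}
Let $\cC$ be the filtered cone of $\varphi$. The complex $\gr^F_{-p}\cC$ is an iterated extension of the complexes $C_X^j\otimes\Sym^{j-p}T_Y[-j]$, so it lies in $D^{\ge t}$. This gives everything except surjectivity for $i=t$.

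The filtration is exhaustive, so $\cC/F_{-p}\cC$ also lies in $D^{\ge t}$. Hence $\cH^tF_{-p}\cC\to\cH^t\cC$ is injective. The map $\cH^t\uN\to\cH^t\cC$ is zero by Lemma \ref{lem:split}, and therefore so is $\cH^tF_{-p}\uN\to\cH^tF_{-p}\cC$. Thus the first map in
\[\cH^tF_{-p}\cN\to\cH^tF_{-p}\uN\to\cH^t\uK_p\]
is surjective. The second is surjective by strictness, and the composition factors through $\cH^tK_p$.
\end{proof}

\begin{proposition}\label{prop:top}
If $X$ is singular and $\kappa(X)\ge t$, then $t<n$ and $\pH^i\QQ_X=0$ for all $i\le t$.
\end{proposition}

\begin{proof}
Suppose first that $\kappa(X)\ge n$, and work locally. Lemma \ref{lem:compare}, with $p=i=n$, shows that the kernel of $\Omega_X^n\to\Omega_X^{n+1}\otimes T_Y$ maps onto $\cH^0\DB_X^n$. But $\Omega^n_X\to\cH^0\DB_X^n$ is injective, since $\cH^{-1}C^n_X=0$. That kernel is therefore all of $\Omega^n_X$, which means that $\Omega_X^{n+1}=0$. As in \cite{CHW}, this bounds the embedding dimension by $n$ at every point, so $X$ is smooth. This contradiction proves that $t<n$.

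We prove the second assertion by induction on $n$. The sheaves in question are supported on $X_\sing$, so we may assume that $X$ is affine. Suppose that the assertion fails. After lowering $t$, we may assume that $t$ is the least integer with $\pH^t\QQ_X\ne0$.

If the support of $\pH^t\QQ_X$ has positive dimension, a general hyperplane section $H$ satisfies
\[\pH^{t-1}\QQ_H\simeq(\pH^t\QQ_X)|_H[-1]\ne0.\]
Since $t-1<\dim H$, the variety $H$ is singular. By Lemma \ref{lem:bertini} we have $\kappa(H)\ge t$, which contradicts the inductive hypothesis.

The support is therefore finite. Choose a point $x$ in it, and shrink and embed $X$ as in Section \ref{scn:setup}, so that $x$ is the only such point. Then $\cH^t\QQ_X^H$ is the direct image from $x$ of a nonzero mixed Hodge structure $W$. As $t$ is the lowest degree, $W=H^t_x(X,\QQ)$, and in particular $\gr_F^dW_\CC=0$ for $d<0$. By \eqref{eq:strict} and Lemma \ref{lem:compare}, both $K_0$ and $\uK_0$ lie in $D^{\ge t}$, and
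\[\cH^tK_0\simeq\cH^t\uK_0\simeq\bigoplus_{d\ge0}\gr^d_FW_\CC\otimes P_d\ne0.\]
This module has finite length, so it has a nonzero socle. We obtain
\[0\ne H^t(\bx;K_0)\simeq H^t(\bx;\uK_0)\hookrightarrow H^t(\bx;\uK_0^{\le t}),\]
where the last map is injective because the discarded terms lie in degrees greater than $t$.

On the other hand, every class in $H^t(\bx;K_0)$ is represented by a cocycle $\omega_0+\dots+\omega_t$ with $B\omega_t=0$. Since $t<n<e$, Theorem \ref{thm:key}(b) applies with $p=0$ and $\ell=t$. It says that the composition above is zero, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Put $\kappa=\kappa(X)$. By Proposition \ref{prop:top}, $\kappa$ is finite and $\pH^i\QQ_X=0$ for $i\le\kappa$. By \eqref{eq:lcdef} this means that $\lcdef(X)\le n-\kappa-1$. At every closed point $x$ it also gives
\[\widetilde H^{i-1}(L,\QQ)\simeq H^i_x(X,\QQ)=0\quad\text{for }i\le\kappa.\]

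It remains to prove that $\delta(X)=\kappa+1$. We first note that
\begin{equation}\label{eq:DBdepth}
\depth_y\DB_X^p\ge\kappa+1-p\quad\text{for all }y\in X_\sing.
\end{equation}
For closed points this follows from \eqref{eq:lcdef}. The general case follows from Lemma \ref{lem:bertini}, by induction on the dimension of $\overline{\{y\}}$.

Consider now the exact sequences
\[H^{a-1}_y(\DB_X^p)\to H^{a-1}_y(C^p_X)\to H^a_y(\Omega^p_X)\to H^a_y(\DB_X^p).\]
If $a+p\le\kappa$, the second term vanishes because $C_X^p\in D^{\ge\kappa-p}$, and the fourth vanishes by \eqref{eq:DBdepth}. Thus $\delta(X)\ge\kappa+1$.

For the reverse inequality, choose $p+q=\kappa$ with $\cH^qC_X^p\ne0$. Let $y$ be a generic point of the support of this sheaf. Then $y\in X_\sing$ and $H^q_y(C^p_X)\ne0$, while $H^q_y(\DB_X^p)=0$ by \eqref{eq:DBdepth}. Hence $H^{q+1}_y(\Omega^p_X)\ne0$, and $\delta(X)\le\kappa+1$. \qed

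\subsection{Proof of Theorem \ref{thm:B}}
By Lemma \ref{lem:bertini} we may assume that $y=x$ is a closed point, so that $n\ge2k+1$. We may also assume that $x$ is singular. In the notation of Section \ref{scn:setup}, we then have $e\ge2k+2$. Since $\kappa(X)\ge k$, Proposition \ref{prop:top} gives $\pH^i\QQ_X=0$ for $i\le k$.

Suppose that the conclusion fails, and let $p\le k$ be the largest index for which $a=\depth_x\Omega_X^p$ is at most $k$. Choose a cocycle $\omega_p\in\Omega_X^p\otimes\Lambda^a$ with nonzero class in $H^a(\bx;\Omega^p_X)$. Put $t=a+p$ and $\ell=\min\{k,t\}$. Then
\[p\le\ell\le t\le\ell+p\qquad\text{and}\qquad t\le2k\le e-2.\]

We extend $\omega_p$ to a cocycle as in \eqref{eq:cocycle}. Suppose that $\omega_p,\dots,\omega_j$ have been found, with $j<\ell$. Then
\[AB\omega_j=-BA\omega_j=B^2\omega_{j-1}=0,\]
so $B\omega_j$ defines a class in $H^{t-j}(\bx;\Omega_X^{j+1})\otimes P_{j+1-p}$. This group vanishes by the maximality of $p$, since $p<j+1\le k$ and $t-j\le a\le k$. Hence $\omega_{j+1}$ exists.

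By Theorem \ref{thm:key}(a), the resulting cocycle maps to zero in $H^t(\bx;\uK_p^{\le\ell})$. Applying the projection $\uK_p^{\le\ell}\to\DB^p_X[-p]$, we see that $\omega_p$ maps to zero in $H^a(\bx;\DB_X^p)$. This is impossible, as $\Omega^p_X\to\DB^p_X$ is an isomorphism. \qed

\subsection{Proof of Corollary \ref{cor:C}}
Let $f\colon\tX\to X$ be a log resolution which is an isomorphism away from $x$, and put $E=f^{-1}(x)_{\rm red}$. We use the following facts from \cite{St1} and \cite{St2}:
\begin{itemize}
\item $\ell^{p,q}=\dim H^q\big(E,\Omega^p_{\tX}(\log E)|_E\big)$.
\item $\bR f_*\Omega^p_{\tX}(\log E)(-E)$ is isomorphic to $\DB_X^p$ for $p\ge1$. For $p=0$ it is the fiber of $\DB_X^0\to\CC_x$, which in our case is $\fm$.
\item $R^qf_*\Omega^p_{\tX}(\log E)(-E)=0$ for $p+q>n$.
\end{itemize}
By duality, the last fact gives $H^q_x\big(\bR f_*\Omega^p_{\tX}(\log E)\big)=0$ for $p+q<n$. In this range, restriction to $E$ therefore yields injections
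\[H^q\big(E,\Omega^p_{\tX}(\log E)|_E\big)\hookrightarrow H^{q+1}_x\big(\bR f_*\Omega^p_{\tX}(\log E)(-E)\big).\]
If $p\le k$, $q\le k-1$ and $(p,q)\ne(0,0)$, then $p+q<n$ and the target is $H^{q+1}_x(\Omega_X^p)$. This vanishes by Theorem \ref{thm:B}, proving the first assertion.

Assume in addition that $\ell^{p,q}=0$ for $q>p$. Then $\ell^{p,q}=0$ for all $p\le k-1$ and all $q$, except for $\ell^{0,0}$. The latter equals $1$, since the link is connected by Theorem \ref{thm:A}. It follows that
\[\Omega_X^p\simeq\bR f_*\Omega^p_{\tX}(\log E)\simeq\bR\mathcal Hom_{\cO_X}(\DB_X^{n-p},\omega_X^\bullet)[-n]\quad\text{for }p\le k-1.\]
Hence $(X,x)$ is $(k-1)$-rational. \qed

\subsection{Proof of Corollary \ref{cor:D}}
We use the following result from \cite{CHW}; see also \cite{HW} and \cite{Sh}. If $X$ is affine and $K_m$-regular, then the map from the Hochschild homology of $X$ over $\CC$ to its cdh-local version is bijective in degrees less than $m$, and surjective in degree $m$.

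The components of this map under the Hodge decomposition are
\[\HH^q\Big(X,\textstyle\bigwedge^p\mathbb L_{X/\CC}\Big)\to\HH^q(X,\DB^p_X),\]
in degree $p-q$, where $\mathbb L_{X/\CC}$ is the cotangent complex. Taking $p\le m-1$ and $q\ge0$ shows that $X$ is strictly $(m-1)$-Du Bois.

If $X$ is also singular, Theorem \ref{thm:A} gives
\[m\le\kappa(X)+1\le n-\lcdef(X),\]
which proves (1). For (2), $K_{p+2}$-regularity would make $X$ strictly $(p+1)$-Du Bois. Corollary \ref{cor:C}, with $k=p+1$, would then give $\ell^{p,p}=0$. \qed

\end{document}
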